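\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}

\title[Multiplying lasagna fillings]{Multiplying lasagna fillings: a vertex algebra and an adjunction norm from Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Lee lasagna fillings of a smooth $4$-manifold can be multiplied once Lee homology is deformed as in the work of Batson and Seed. The product is that of a lattice vertex algebra, and it respects the quantum filtration. This gives a structure theorem: either the filtration collapses, or it defines a seminorm on second homology that obeys an adjunction inequality of the shape familiar from gauge theory. For $\CPb$ we compute the whole filtration, which is given by the weights of a level one affine $\mathfrak{sl}_2$. The associated graded vertex algebra distinguishes Akbulut's exotic knot traces. We also determine exactly when the filtration collapses for traces of the unknot, the trefoils and the figure eight knot.
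\end{abstract}

\maketitle

\section{Introduction}

The gauge-theoretic invariants of $4$-manifolds obey structure theorems. For a manifold of simple type, the Donaldson invariants are governed by basic classes, these define a seminorm on $H_2$, and the seminorm appears in the adjunction inequality \cite{KM}.

The skein lasagna modules of Morrison--Walker--Wedrich \cite{MWW22} are a combinatorial alternative built from Khovanov homology. Ren and Willis \cite{RW} proved that they detect exotic $4$-manifolds, and exotic $4$-spheres detected by them have since been announced (see \cite{AP} for a summary). Ren and Willis also extracted from Lee's deformation a function $s(X;\cdot)\colon H_2(X)\to\Z\cup\{-\infty\}$ that bounds the genus of surfaces. No comparable structure theorem is known for it. For a $2$-handlebody, for example, each value $s(X;\alpha)$ is a separate limit over cables.

One would like to relate different classes by multiplying fillings. However, two surfaces in a $4$-manifold intersect, homology does not control the number of intersection points, and each cancelling pair of points costs filtration. Our main result is that the Batson--Seed deformation \cite{BS} removes this cost. It assigns a parameter $y_i$ to each sheet. A double point between sheets of different Lee colors then contributes a factor $(y_i-y_j)^{\pm1}$, and the union of two fillings becomes an operator product expansion.

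Give $\Lambda(X)=H_2(X)\oplus H_2(X)$ the even form
\[
\langle(\alpha_+,\alpha_-),(\beta_+,\beta_-)\rangle=\alpha_+\cdot\beta_-+\alpha_-\cdot\beta_+ .
\]
Let $V(X)$ be its lattice vertex algebra, with vacuum $\one$, products $v_{(k)}w$ for $k\in\Z$, and lattice vectors $e^a$ for $a\in\Lambda(X)$. The $e^a$ correspond to the canonical generators of the Lee skein lasagna module. The algebra $V(X)$ depends only on the intersection form. The smooth structure enters through a filtration.

\begin{Thm}\label{thm:main}
For every $4$-manifold $X$, Lee homology defines an increasing exhaustive filtration $F_\bullet$ on $V(X)$, respected by orientation-preserving embeddings, such that $\one\in F_0$ and
\[
v\in F_m,\quad w\in F_{m'}\quad\Longrightarrow\quad v_{(k)}w\in F_{m+m'}\ \text{ for all }k\in\Z.
\]
In particular $\gr V(X)$ is a vertex algebra and a smooth invariant of $X$. Moreover $V(X\#X')=V(X)\otimes V(X')$ as filtered vertex algebras.
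\end{Thm}

\textbf{Convention.} \textit{All $4$-manifolds are smooth, compact, connected and oriented. Surfaces are oriented and smoothly embedded. Vector spaces are over $\Q$, and $H_2(X)$ means integral homology modulo torsion. A class is \emph{radical} if it pairs trivially with every class.}

\subsection{A structure theorem}
Put $\tilde s(X;\alpha)=\inf\{m: e^{(\alpha,0)}\in F_m\}$. This is the deformed lasagna $s$-invariant, and it satisfies $\tilde s(X;\alpha)\le s(X;\alpha)$. Call $X$ \emph{degenerate} if $F_m=V(X)$ for every $m$.

\begin{Thm}\label{thm:structure}
Let $X$ be nondegenerate.
\begin{enumerate}[(1)]
\item The function $\tilde s(X;\cdot)$ is finite and subadditive, and $\tilde s(X;0)=0$. The limit
\[
\|\alpha\|=\lim_{k\to\infty}\frac{\tilde s(X;k\alpha)+\tilde s(X;-k\alpha)}{2k}
\]
defines a seminorm on $H_2(X;\R)$, and $s(X;\alpha)\ge\|\alpha\|$ for every $\alpha$.
\item Let $\Sigma\subset X\setminus int(B^4)$ be a connected surface of genus $g$ and class $\alpha$, whose boundary is a knot $K\subset S^3$. Here $S^3$ is oriented as $\partial B^4$. Write $s(K)$ for Rasmussen's invariant. Then
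\begin{align*}
2g+s(K)&\ge\alpha^2+\|\alpha\| &&\text{always},\\
2g-2+s(K)&\ge\alpha^2+\|\alpha\| &&\text{if $\alpha^2\ge0$ and $\alpha$ is not radical},\\
2g-2+s(K)&\ge\alpha^2 &&\text{if }\alpha^2\le-2.
\end{align*}
\item If $E_1,E_2$ are classes of embedded $(-1)$-spheres, then either $E_1\cdot E_2=0$ or one of $E_1\pm E_2$ is radical.
\end{enumerate}
\end{Thm}

Closed surfaces are the case where $K$ is the unknot. Thus a closed surface with $\Sigma^2>\max(0,2g-2)$ makes $X$ degenerate, with no hypothesis on the topology of $X$. This is the threshold of gauge theory. The vanishing theorem of \cite[Theorem~1.4]{RW} for the undeformed modules needs instead a knot trace with framing at least $-TB(-K)$. Part (3) is an analogue of the uniqueness of minimal models.

\subsection{Nondegenerate manifolds}
Let $X_n(K)$ be the $n$-trace of a knot $K$.

\begin{Thm}\label{thm:nondeg}
Negative semidefinite plumbings of spheres along trees are nondegenerate, and so are the traces $X_n(K)$ with $K$ positive and $n\le0$. Nondegeneracy is preserved by connected sums, by attaching $4$-handles, and by passing to codimension zero submanifolds.
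\end{Thm}

By Theorem~\ref{thm:structure}(1), the \emph{undeformed} invariants $s(X;\alpha)$ of all these manifolds are finite and nonnegative in every class. By Theorem~\ref{thm:structure}(2), Rasmussen's invariant satisfies an adjunction inequality in them in every class. This applies to the negative $E8$ plumbing, for instance. The criterion of \cite[Theorem~5.5]{RW} reaches only classes that maximize a quadratic function within their residue class mod $2$.

\subsection{Examples}
For $X=\CPb$, the vector $\rho=(1,-1)\in\Lambda(X)$ has square $2$. So $e^{\pm\rho}$ generate a level one affine $\mathfrak{sl}_2$ inside $V(X)$.

\begin{Thm}\label{thm:CP2}
The derivation $\delta=-(e^\rho+e^{-\rho})_{(0)}$ of $V(\CPb)$ is diagonalizable with integer eigenvalues, and $F_m$ is the sum of its eigenspaces with eigenvalue at most $m$. In particular $\gr V(\CPb)\cong V(\CPb)$.
\end{Thm}

Physics predicts a vertex algebra $\mathrm{VOA}[X]$ for every smooth $4$-manifold, with connected sums corresponding to tensor products and with affine algebras among the basic examples \cite{GGP,FG}. Theorems~\ref{thm:main} and~\ref{thm:CP2} produce these features from Khovanov homology. We do not claim that $\gr V(X)$ is the physicists' algebra.

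\begin{Thm}\label{thm:traces}
\begin{enumerate}[(1)]
\item If $X_n(K)$ is nondegenerate, then either $n\le s(K)-2$, or $s(K)=0$ and $n\in\{-1,0\}$.
\item The $n$-trace of the unknot, the right-handed trefoil or the figure eight knot is nondegenerate exactly when $n\le0$. The $n$-trace of the left-handed trefoil is nondegenerate exactly when $n\le-4$.
\item The graded vertex algebras $\gr V$ distinguish Akbulut's homeomorphic manifolds $X_{-1}(-5_2)$ and $X_{-1}(P(3,-3,-8))$ \cite{Akb}.
\end{enumerate}
\end{Thm}

Part (2) completes, for the deformed invariants, the table of knot traces in \cite[Section~6.1]{RW}.

\subsection{Limitations and earlier work}
We do not construct a nondegenerate manifold with $b_2^+>0$. For classes of positive square, Theorem~\ref{thm:structure}(2) therefore serves here only as a vanishing theorem. We do not show that degeneracy forces the undeformed modules to vanish, and we detect no new exotic pair.

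Lee skein lasagna modules and their canonical generators come from \cite{RW} and \cite{MWW24}. The deformation is that of Batson--Seed \cite{BS}, with polynomial parameters as in Gorsky--Hogancamp \cite{GH} and, for Khovanov homology, Sano \cite{San}. Hopf link classes at double points appear in \cite{MWW24,CCKK}, and maps for immersed cobordisms also in \cite{ISST}. The new ingredients are fillings with distributional coefficients, their evaluation in $V(X)$, and the multiplicativity of the resulting filtration.

\subsection{Organization of the paper}
Section~\ref{sec:links} develops deformed Lee homology and computes the Hopf link classes. Section~\ref{sec:algebra} constructs the filtration and proves Theorem~\ref{thm:main}. Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:handles} compares $\tilde s$ with $s$ for $2$-handlebodies and proves Theorem~\ref{thm:nondeg}. Section~\ref{sec:examples} contains the examples.

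\section{Deformed Lee homology}\label{sec:links}

\subsection{The complex}
Let $D$ be a diagram of an oriented link $L\subset S^3$, with writhe $w(D)$. Let $(C(D),d)$ be Lee's complex \cite{Lee} of the \emph{mirror} diagram, built from $\Q[T]/(T^2-1)$. Write $h$ and $j$ for its usual homological and quantum degrees. The \emph{degree} of an enhanced state is
\[
\deg=h-j=\#\{\text{labels }T\}-\#\{\text{labels }1\}+w(D).
\]
Let $F_mC(D)$ be spanned by the states of degree at most $m$.

Color the regions of $D$ in checkerboard fashion, with the unbounded region white. For an edge $e$, let $T_e$ be multiplication by $T$ on $e$. Put $t_e=\pm T_e$, with the sign given by the color to the left of $e$.

At a crossing $c$, the saddle and the reverse saddle compose to $T_e+T_{e'}$, where $e,e'$ are the two edges of either strand through $c$. The checkerboard sign alternates along a strand, and it is opposite on the two outgoing edges. Hence the reverse saddle, with Koszul signs and a sign determined by the local picture, is an operator $\xi_c$ of bidegree $(h,j)=(-1,-2)$ satisfying
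\begin{equation}\label{eq:xi}
d\xi_c+\xi_cd=t^{out}_{o}-t^{in}_{o}=t^{in}_{u}-t^{out}_{u},\qquad \xi_c\xi_{c'}+\xi_{c'}\xi_c=0.
\end{equation}
Here $o$ and $u$ are the upper and lower strands at $c$.

Attach a variable $y_i$, with $h=2$ and $\deg=0$, to each component of $L$. For a module $M$ over $\Q[y_i]$, let $C(D;M)=C(D)\otimes M$, with differential
\[
d_y=d+\sum_c\,(y_{o(c)}-y_{u(c)})\,\xi_c .
\]
By \eqref{eq:xi}, $d_y^2$ is a sum that telescopes along each component, so $d_y^2=0$. Note that $d_y$ depends only on the differences of the variables. Write $H(D;M)$ for the homology, and $F_mH(D;M)$ for the classes represented by cycles in $F_mC(D)\otimes M$.

A \emph{coloring} $\epsilon$ assigns a sign to each component of $L$, splitting $L$ as $L_+\cup L_-$. It determines a canonical Lee cycle $x_\epsilon$, up to scale, of homological degree $-2\,\ell k(L_+,L_-)$ \cite{Lee,Ras}. This is the cycle on which $t_e$ acts by the color of $e$.

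\begin{Lem}\label{lem:split}
The complex $C(D;M)$ is the direct sum of $\bigoplus_\epsilon x_\epsilon\otimes M$, with zero differential, and a contractible complex.
\end{Lem}
\begin{proof}
The $t_e$ are commuting involutions that commute with $d$ and with every $\xi_c$. Consider a joint eigenspace. If the eigenvalue changes along a strand at a crossing $c$, then $d_y\xi_c+\xi_cd_y=\pm2$ there by \eqref{eq:xi}, so the eigenspace is contractible.

Otherwise the eigenvalues come from a coloring $\epsilon$. At each crossing, exactly one resolution then joins edges with equal eigenvalues of $T$. So the eigenspace in $C(D)$ is the line through $x_\epsilon$. The operators $d$ and $\xi_c$ change the resolution, so they vanish on it.
\end{proof}

\subsection{Cobordisms}
For an oriented cobordism $S\colon L_0\to L_1$ put
\[
n(S)=\tfrac12\bigl(-\chi(S)+\#L_1-\#L_0\bigr).
\]
This is additive under composition. We use the following normalization \cite[Proposition~2.8 and Appendix~B]{RW}, which rests on \cite{MWW24}. The cycles $x_\epsilon$ can be scaled so that they are multiplicative under split union up to an overall sign, and so that the ordinary Lee map of any $S\subset S^3\times I$ is
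\begin{equation}\label{eq:Lee}
S_*x_\epsilon=\pm\,2^{n(S)}\sum_{\oo}(-1)^{n(S_-)}\,x_{\oo|L_1}.
\end{equation}
The sum runs over colorings $\oo$ of the components of $S$ that extend $\epsilon$, and $S_-$ is the negatively colored part. The sign in front does not depend on $\epsilon$. The formula is stated in \cite{RW} for framed cobordisms. The framing change maps preserve the $x_\epsilon$, so it holds for unframed ones too.

\begin{Lem}\label{lem:cob}
Attach a variable to each component of $S$, and let $M$ be a module over these variables. There is a chain map $C(D_0;M)\to C(D_1;M)$ that raises degree by at most $-\chi(S)$ and induces $S_*\otimes\mathrm{id}_M$ on homology. If $M$ is graded, it preserves $h$.
\end{Lem}
\begin{proof}
Present $S$ by a movie of diagrams. The usual maps for planar isotopies, births, saddles and deaths commute with every $\xi_c$, so they need no modification.

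For a Reidemeister move between tangles $P$ and $P'$ we lift the usual map by a parity argument, as in \cite{GH}. Work with Bar-Natan's tangle complexes \cite{BN} over $\Q[\lambda]$, where $T^2=\lambda$, so that everything is bigraded. Give the $y_i$ quantum degree $2$.

On either tangle, $d_y^2$ is the same combination of dots at the endpoints. Hence the commutator with $d_y$ is a differential $\partial_0+\partial_1$ on $\mathrm{Hom}([\![P]\!],[\![P']\!])[y]$, where $\partial_k$ has degree $k$ in $y$. Both tangle complexes are equivalent, up to a common shift, to the complex of one braid, which is invertible. So the homology of $\mathrm{Hom}([\![P]\!],[\![P']\!])$ is the endomorphism algebra of a trivial braid, and it lies in $h=0$.

Let $f_0$ be the usual Reidemeister map. Suppose $f_0,\dots,f_k$ have been constructed, with $f_k$ of degree $k$ in $y$. Then $\partial_1f_k$ is a $\partial_0$-cycle whose coefficients lie in $h=-2k-1$. So there is a homogeneous $f_{k+1}$ with $\partial_0f_{k+1}=-\partial_1f_k$. The sum $f=\sum f_k$ is finite. Gluing it to the identity on the rest of the diagram and setting $\lambda=1$ gives a chain map that preserves $h$ and does not raise degree.

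This map commutes with the dots outside the tangle, so it is diagonal in the basis $x_\epsilon$. Corresponding generators have the same $h$. Hence the diagonal entries are constants, equal to those of $f_0$.
\end{proof}

In particular, the filtered module $H(D;M)$ with its generators $x_\epsilon$ depends only on $L$, up to an overall sign. We write it as $H(L;M)$.

\subsection{The Hopf links}
Let $H_\pm$ be the Hopf link of linking number $\pm1$. Put $y=y_1-y_2$ and $M=\Q[y^{\pm1}]$.

\begin{Lem}\label{lem:Hopf}
There is a constant $\kappa\in\Q^\times$ such that, for both signs,
\[
\eta_\pm=x_{++}-x_{--}+(\kappa y)^{\pm1}(x_{+-}-x_{-+})\ \in\ F_{-2\pm2}\,H(H_\pm;M).
\]
\end{Lem}
\begin{proof}
Use the diagram of $H_\pm$ as a closed $2$-braid. At one crossing, $d_y$ consists of the saddle in one direction and $\pm y$ times the saddle in the other. Changing the crossing moves the factor $\pm y$ to the other saddle. As $y$ is invertible, rescaling one resolution gives an isomorphism between the two complexes, as in \cite{BS}. It is homogeneous, commutes with dots and preserves the labels.

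Together with Lemma~\ref{lem:cob}, this identifies $H(H_\pm;M)$ with the homology of the two-component unlink. The identification is diagonal in the $x_\epsilon$, and it shifts degrees by the writhe $\pm2$.

For the unlink, $F_{-2}$ is generated over $M$ by $1\otimes1=\pm\sum_\epsilon x_\epsilon$. So $F_{-2\pm2}H(H_\pm;M)$ is generated by one homogeneous class with four nonzero coefficients. Since $h(x_{+-})=h(x_{-+})=\mp2$, we can normalize it as
\[
\eta_\pm=x_{++}+p_\pm x_{--}+y^{\pm1}(q_\pm x_{+-}+r_\pm x_{-+}),\qquad p_\pm,q_\pm,r_\pm\in\Q^\times.
\]
We determine the constants in three steps.

\emph{Symmetry.} An isotopy exchanges the components of $H_+$. By \eqref{eq:Lee} it exchanges $x_{+-}$ and $x_{-+}$, and it sends $y$ to $-y$. It preserves the filtration, so $r_+=-q_+$.

\emph{The annulus.} The only states of $H_+$ of degree at most $0$ are the two states $1\otimes1$, in $h=0$ and $h=-2$. So $\eta_+$ is represented by a combination of the first state and $y$ times the second. Setting $y=0$ shows that $x_{++}+p_+x_{--}$ spans the ordinary Lee classes with $h=0$ and degree at most $0$. The Hopf annulus gives such a class, and by \eqref{eq:Lee} it is $\pm2(x_{++}-x_{--})$. So $p_+=-1$.

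\emph{Cancellation.} Two bands turn $H_+\sqcup H_-$ into the closure of $\sigma_1^2\sigma_1^{-2}$, which is the unlink. Each component of this cobordism has $n=0$, and its total Euler characteristic is $-2$. It sends $\eta_+\otimes\eta_-$ to
\[
\pm(x_{++}+p_+p_-x_{--}+q_+q_-x_{+-}+r_+r_-x_{-+})\in F_{-2}.
\]
This must be a multiple of $\sum x_\epsilon$, so $p_+p_-=q_+q_-=r_+r_-=1$. Take $\kappa=q_+$.
\end{proof}

From now on we rescale all the variables $y_i$ by one constant so that $\kappa=1$.

\section{The filtered vertex algebra}\label{sec:algebra}

\subsection{The lattice vertex algebra}
Write $\Lambda=\Lambda(X)$. For $a=(\alpha_+,\alpha_-)$ and $b=(\beta_+,\beta_-)$ put
\[
\varepsilon(a,b)=(-1)^{\alpha_-\cdot(\beta_++\beta_-)}.
\]
This is bimultiplicative, and $\varepsilon(a,b)\varepsilon(b,a)=(-1)^{\langle a,b\rangle}$. It therefore defines a lattice vertex algebra \cite{Bor}, \cite[Chapter~6]{LL}
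\[
V(X)=\mathrm{Sym}\Bigl(\bigoplus_{r\ge1}\Lambda_\Q(-r)\Bigr)\otimes\Q[\Lambda],\qquad Y(v,z)w=\sum_kv_{(k)}w\,z^{-k-1}.
\]
The construction does not require the form to be nondegenerate. The algebra is generated by the $e^a$. It is graded by \emph{class} and by \emph{weight}: $e^a$ has class $\alpha_++\alpha_-$ and weight $\alpha_+\cdot\alpha_-$, and $a(-r)$ has class $0$ and weight $r$.

For a finite family $A=(a_i)_{i\in I}$ in $\Lambda$ with sum $a$, put
\[
E_A(y)=\exp\Bigl(\sum_{i\in I}\sum_{r\ge1}\frac{a_i(-r)}{r}\,y_i^r\Bigr)e^a .
\]
The field $Y(E_A(y),z)$ is the normally ordered product of the exponential fields of the $a_i$ at the points $z+y_i$. Let $B=(b_j)$ be a second family, with sum $b$. The relations $[a(r),b(-r)]=r\langle a,b\rangle$ give the standard formula
\begin{equation}\label{eq:OPE}
Y(E_A(y),z)\,E_B(y')=\varepsilon(a,b)\prod_{i,j}(z+y_i-y'_j)^{\langle a_i,b_j\rangle}\;E_{A\sqcup B}(y+z,y').
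\end{equation}
The binomials are expanded in nonnegative powers of $y$ and $y'$.

\subsection{Fillings}
A \emph{skein} in $X$ consists of finitely many disjoint oriented coordinate balls $B_k\subset int(X)$ and a compact surface $\Sigma\subset int(X)\setminus\bigcup int(B_k)$ with boundary on the spheres $\partial B_k$. We regard $\Sigma$ as a cobordism from its \emph{input links} $L_k\subset\partial B_k$ to the empty link. No framing is needed.

Let $\Sigma_i$, for $i\in I$, be the components of $\Sigma$. Each has a class in $H_2(X,\bigcup B_k)=H_2(X)$, and $n(\Sigma_i)=g(\Sigma_i)-1$. A coloring $\oo\colon I\to\{\pm\}$ defines a family $A(\oo)=(a_i)$, where $a_i=([\Sigma_i],0)$ if $\oo(i)=+$ and $a_i=(0,[\Sigma_i])$ if $\oo(i)=-$.

Let $\D_I$ be the space of linear functionals on $\Q[y_i:i\in I]$ that vanish in large polynomial degree. These are the distributions supported at the origin, and they can be applied to power series. They form a module through $(p\phi)(f)=\phi(pf)$. The dual of the polynomials of degree $k$ lies in $h=-2k$.

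Give each component of each $L_k$ the variable of the component of $\Sigma$ containing it. For a module $M$, let $C(\Sigma;M)=\bigotimes_kC(L_k)\otimes M$, with the deformed differential, and let $H(\Sigma;M)$ be its homology.

\begin{Def}\label{def:filling}
A \emph{filling of degree at most $m$} is a skein $\Sigma$ together with a class
\[
\zeta\in F_{m+\chi(\Sigma)+[\Sigma]^2}\,H(\Sigma;\D_I).
\]
For a coloring $\oo$ of $\Sigma$, let $\zeta_\oo\in\D_I$ be the coefficient of $x_{\oo|\partial\Sigma}$ in $\zeta$. The \emph{evaluation} of the filling is
\[
\ev(\Sigma,\zeta)=2^{n(\Sigma)}\sum_\oo(-1)^{n(\Sigma_-)}\,\zeta_\oo\bigl(E_{A(\oo)}(y)\bigr)\in V(X).
\]
We define $F_mV(X)$ as the span of the evaluations of all fillings of degree at most $m$.
\end{Def}

The evaluation is defined up to sign and is invariant under ambient isotopy. The filtration is natural under orientation-preserving embeddings, and the empty filling shows that $\one\in F_0$.

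The evaluation has class $[\Sigma]$. If $\zeta$ has homological degree $h$, then the evaluation has weight $-h/2$, because $\sum_k\ell k(L_{k,+},L_{k,-})=[\Sigma_+]\cdot[\Sigma_-]$. So each $F_m$ is graded by class and weight.

Let $\phi_0\in\D_I$ be evaluation at the origin. A Lee lasagna filling $(\Sigma,v)$ in the sense of \cite{RW} gives the filling $(\Sigma,v\otimes\phi_0)$. The framed writhes of its input links add up to $[\Sigma]^2$, so its degree is $q+h$ in the gradings of \cite{RW}. On such fillings, $\ev$ is the map $x_{\alpha_+,\alpha_-}\mapsto e^{(\alpha_+,\alpha_-)}$, where the $x_{\alpha_+,\alpha_-}$ form the canonical basis of the Lee skein lasagna module \cite[Theorem~4.1]{RW}. By definition $s(X;\alpha)=q(x_{\alpha,0})$, and $x_{\alpha,0}$ has $h=0$. Hence every $e^a$ lies in some $F_m$, and
\begin{equation}\label{eq:compare}
\tilde s(X;\alpha)\le s(X;\alpha).
\end{equation}

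\begin{Lem}[Enclosure]\label{lem:enclose}
Let $(\Sigma,\zeta)$ be a filling of degree at most $m$. Let $B\subset int(X)$ be a ball with boundary transverse to $\Sigma$, such that each input ball lies in $int(B)$ or misses $B$. Then the skein $\Sigma'=\Sigma\setminus int(B)$, with $B$ as an input ball, carries a filling of degree at most $m$ with the same evaluation.
\end{Lem}
\begin{proof}
Put $S=\Sigma\cap B$. Join the input balls inside $B$ by thin tubes missing $S$, first adding an empty input ball if there is none. They become one ball whose link is the split union of their links, and $S$ becomes a cobordism in $S^3\times I$.

Apply Lemma~\ref{lem:cob} with $M=\D_I$. Each component of $\Sigma'$ lies in a component of $\Sigma$. This gives a map of polynomial rings, and dually a module map $\D_I\to\D_{I'}$. Let $\zeta'$ be the image of $\zeta$ under these two maps. It has the required degree, since $\chi(\Sigma)=\chi(S)+\chi(\Sigma')$.

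By \eqref{eq:Lee}, for a coloring $\oo'$ of $\Sigma'$, the coefficient $\zeta'_{\oo'}$ is the image of
\[
\pm2^{n(S)}\sum_{\oo|\Sigma'=\oo'}(-1)^{n(S_-)}\zeta_\oo .
\]
For each such $\oo$, the map of polynomial rings sends $E_{A(\oo')}$ to $E_{A(\oo)}$, because $[\Sigma_i]$ is the sum of the classes of the components of $\Sigma'$ that it contains. Additivity of $n$ now shows that the two evaluations agree up to sign.
\end{proof}

\subsection{Multiplicativity}

\begin{Thm}\label{thm:mult}
If $v\in F_m$ and $v'\in F_{m'}$, then $v_{(k)}v'\in F_{m+m'}$ for every $k\in\Z$.
\end{Thm}
\begin{proof}
We may assume $v=\ev(\Sigma,\zeta)$ and $v'=\ev(\Sigma',\zeta')$, for fillings of degree at most $m$ and $m'$. Let $y_i$, $i\in I$, and $y_j'$, $j\in I'$, be their variables.

\textbf{Step 1: The skein.} After an isotopy, the input balls of each skein miss the other skein, and the two surfaces meet transversely. Delete a small ball around each intersection point $p$, and let $\Sigma''$ be what remains of $\Sigma\cup\Sigma'$. Its components are indexed by $I\sqcup I'$ and have the same classes and genera as before. The new input link at $p$ is $H_{\sigma(p)}$, where $\sigma(p)=\pm1$ is the sign of $p$. We take its first component to be the one on $\Sigma$.

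\textbf{Step 2: The label.} Let $N=\D_I\otimes\D_{I'}\otimes\Q[z^{\pm1}]$. Let the variable of the component $i\in I$ act on $N$ by $y_i+z$, and that of $j\in I'$ by $y_j'$. The differential of $C(\Sigma;N)$ depends only on differences of the variables in $I$, so it does not involve $z$.

Each operator $z+y_i-y'_j$ is invertible on $N$, since $y_i$ and $y_j'$ act locally nilpotently. We may therefore substitute it for $y$ in a cycle representing $\eta_\pm$. This gives a class
\[
\theta=\zeta\otimes\zeta'\otimes z^k\otimes\bigotimes_p\eta_{\sigma(p)}\bigl(z+y_{i(p)}-y'_{j(p)}\bigr)\in H(\Sigma'';N).
\]
Define a module map $\pi\colon N\to\D_{I\sqcup I'}$ by
\[
\pi(\phi\otimes\phi'\otimes f)(g)=\mathrm{Res}_{z=0}\,f(z)\,(\phi\otimes\phi')\bigl(g(y+z,y')\bigr),
\]
and put $\zeta''=\pi_*\theta$.

\textbf{Step 3: The degree.} By Lemma~\ref{lem:Hopf}, the degree of $\zeta''$ is at most
\[
\bigl(m+\chi(\Sigma)+[\Sigma]^2\bigr)+\bigl(m'+\chi(\Sigma')+[\Sigma']^2\bigr)+\sum_p\bigl(-2+2\sigma(p)\bigr).
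\]
Each $p$ removes two disks, and $\sum_p\sigma(p)=[\Sigma]\cdot[\Sigma']$. So this bound equals $m+m'+\chi(\Sigma'')+[\Sigma'']^2$. Hence $(\Sigma'',\zeta'')$ has degree at most $m+m'$, however many intersection points there are.

\textbf{Step 4: The evaluation.} Fix colorings $\oo$ and $\oo'$, with families $A(\oo)=(a_i)$ and $A(\oo')=(b_j)$ and sums $a$ and $b$. By Lemma~\ref{lem:Hopf}, a point $p$ contributes two factors to the corresponding coefficient of $\theta$:
\begin{itemize}
\item a factor $-1$, if its sheet on $\Sigma$ is colored negatively;
\item a factor $(z+y_{i(p)}-y'_{j(p)})^{\sigma(p)}$, if its two sheets have different colors.
\end{itemize}
The signs multiply to $(-1)^{[\Sigma_-]\cdot[\Sigma']}=\varepsilon(a,b)$. The pairing $\langle a_i,b_j\rangle$ equals $[\Sigma_i]\cdot[\Sigma'_j]$ for different colors and $0$ for equal colors. So the total contribution is
\[
\varepsilon(a,b)\prod_{i,j}(z+y_i-y_j')^{\langle a_i,b_j\rangle}.
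\]
The weights $2^n$ and $(-1)^n$ in Definition~\ref{def:filling} depend only on the genera, so they multiply. Summing over colorings and using \eqref{eq:OPE} gives
\[
\ev(\Sigma'',\zeta'')=\pm\,\mathrm{Res}_{z=0}\,z^k\,Y(v,z)v'=\pm\,v_{(k)}v'.\qedhere
\]
\end{proof}

The $e^a$ generate $V(X)$, so Theorem~\ref{thm:mult} also shows that the filtration is exhaustive.

\subsection{Connected sums}
The next result completes the proof of Theorem~\ref{thm:main}. The argument adapts the neck-cutting of Manolescu--Neithalath \cite{MN}.

\begin{Prop}\label{prop:sum}
We have $F_mV(X_1\#X_2)=\sum_{m_1+m_2=m}F_{m_1}V(X_1)\otimes F_{m_2}V(X_2)$.
\end{Prop}
\begin{proof}
Fillings of $X_1$ and $X_2$ can be isotoped off the balls used to form the sum. Their disjoint union proves the inclusion $\supset$.

Conversely, take a filling of $X_1\#X_2$. We may assume that the neck $S^3\times[-1,1]$ misses its input balls and meets its surface in $L\times[-1,1]$, where $L$ lies inside a $3$-ball $P$. Apply Lemma~\ref{lem:enclose} to the ball $P\times[-1,1]$. The new input link is the split union of $L\times\{-1\}$ and $L\times\{1\}$. So we may replace this ball by $P\times[-1,-\frac12]$ and $P\times[\frac12,1]$ without changing the complex or the evaluation.

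The skein is now a disjoint union of skeins $\Sigma^1$ in $X_1$ and $\Sigma^2$ in $X_2$. Its complex is $C(\Sigma^1;\D_{I_1})\otimes C(\Sigma^2;\D_{I_2})$. Both factors are finite-dimensional in each homological degree and are filtered by $j=h-\deg$. Such a complex is a filtered direct sum of one-dimensional complexes and acyclic two-dimensional ones. Hence the homology of the tensor product carries the tensor product filtration, which proves the inclusion $\subset$.
\end{proof}

\section{The seminorm and the adjunction inequality}\label{sec:structure}

In this section we write $\tilde s(\alpha)$ for $\tilde s(X;\alpha)$. If $\one\in F_{-1}$, then $v=\one_{(-1)}v$ shows that $F_m\subset F_{m-1}$ for all $m$. As the filtration is exhaustive, we conclude that
\begin{equation}\label{eq:vacuum}
X\text{ is degenerate}\iff\one\in F_{-1}.
\end{equation}
Assume for the rest of the section that $X$ is nondegenerate.

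\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
By \eqref{eq:vacuum}, $\tilde s(0)=0$. By \eqref{eq:OPE}, $(e^{(\alpha,0)})_{(-1)}e^{(\beta,0)}=e^{(\alpha+\beta,0)}$, so Theorem~\ref{thm:mult} gives
\[
\tilde s(\alpha+\beta)\le\tilde s(\alpha)+\tilde s(\beta).
\]
Taking $\beta=-\alpha$ shows that $\tilde s$ is finite and that $\frac12(\tilde s(\alpha)+\tilde s(-\alpha))\ge0$.

This last function of $\alpha$ is even and subadditive. By Fekete's lemma its homogenization $\|\alpha\|$ exists. The homogenization is nonnegative, subadditive and absolutely homogeneous, so it extends to a seminorm on $H_2(X;\R)$. It also satisfies
\begin{equation}\label{eq:norm}
\|\alpha\|\le\tfrac12\bigl(\tilde s(\alpha)+\tilde s(-\alpha)\bigr).
\end{equation}
Since $s(X;\alpha)=s(X;-\alpha)$ by \cite[Theorem~4.11(2)]{RW}, inequality \eqref{eq:compare} gives $s(X;\alpha)\ge\|\alpha\|$.
\end{proof}

The improvement from $2g$ to $2g-2$ comes from the next lemma.

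\begin{Lem}\label{lem:pair}
Suppose that $F_m$ contains, for both signs, a vector $u_\pm=e^{(\pm\alpha,0)}+c_\pm e^{(0,\pm\alpha)}$ with $c_\pm\ne0$.
\begin{enumerate}[(1)]
\item If $\alpha^2\ge0$ and $\alpha$ is not radical, then $\|\alpha\|\le m$.
\item If $\alpha^2\le-2$, then $m\ge0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $\beta$ be a class with $\alpha\cdot\beta>0$. In $Y(u_+,z)e^{(\beta,0)}$, the second summand of $u_+$ contributes only powers $z^l$ with $l\ge\alpha\cdot\beta$. So the constant term is $e^{(\alpha+\beta,0)}$, and
\[
\tilde s(\alpha+\beta)\le m+\tilde s(\beta).
\]
As $\alpha\cdot(\alpha+\beta)>0$ again, we can iterate. With subadditivity this gives
\[
\tilde s(k\alpha)\le km+\tilde s(\beta)+\tilde s(-\beta)\qquad(k\ge1).
\]
The same bound holds for $-k\alpha$. Divide by $k$ and let $k\to\infty$.

(2) The mixed terms of $Y(u_+,z)u_-$ are divisible by $z^{-\alpha^2}$, and $-\alpha^2\ge2$. With $c=(-1)^{\alpha^2}c_+c_-$, formula \eqref{eq:OPE} gives
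\[
Y(u_+,z)u_-=(1+c)\one+z\,(\alpha,c\alpha)(-1)\one+O(z^2).
\]
If $c\ne-1$, then $\one\in F_{2m}$. If $c=-1$, then $J=(\alpha,-\alpha)(-1)\one$ lies in $F_{2m}$, so $J_{(1)}J=-2\alpha^2\,\one$ lies in $F_{4m}$. In both cases $m\ge0$ by \eqref{eq:vacuum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2) and (3)]
(2) By Rasmussen \cite{Ras}, applied to the mirror of $K$, the generators $x_\pm$ of $K$ have degree $s(K)+1$. Some combination of them has degree $s(K)-1$, and both of its coefficients are then nonzero.

Use these classes, tensored with $\phi_0$, as labels on $\Sigma$ and on its orientation reversal. Since $\chi(\Sigma)=1-2g$, we obtain
\[
e^{(\pm\alpha,0)}\in F_{m+2},\qquad u_\pm\in F_m,\qquad\text{where }m=s(K)+2g-2-\alpha^2,
\]
with $u_\pm$ as in Lemma~\ref{lem:pair}. The first inequality follows from \eqref{eq:norm}. The other two follow from Lemma~\ref{lem:pair}.

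(3) Suppose $E_1\cdot E_2\ne0$. After reversing one sphere, $E_1\cdot E_2>0$. The two spheres are fillings of degree $-1$, so $v_i=e^{(E_i,0)}-e^{(0,E_i)}$ lies in $F_{-1}$. Put $\alpha=E_1+E_2$, so that $\alpha^2\ge0$.

The mixed terms of $Y(v_1,z)v_2$ vanish at $z=0$. So its constant term is $e^{(\alpha,0)}\pm e^{(0,\alpha)}$, and this lies in $F_{-2}$. Reversing both spheres gives the same for $-\alpha$. Since $\|\alpha\|\ge0$, Lemma~\ref{lem:pair}(1) forces $\alpha$ to be radical.
\end{proof}

\section{A nondegeneracy criterion for $2$-handlebodies}\label{sec:handles}

Let $X$ be obtained from $B^4$ by attaching $2$-handles along a framed oriented link $K$. A \emph{cable of class $\alpha$} consists of parallel copies of the components of $K$, with any orientations, such that the corresponding core disks represent $\alpha$. Call $\alpha$ \emph{extremal} if, for every cable of class $\alpha$, the Khovanov homology of its mirror vanishes for $h>0$.

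\begin{Prop}\label{prop:extremal}
If $\alpha$ is extremal, then $\tilde s(X;\alpha)=s(X;\alpha)$.
\end{Prop}
\begin{proof}
Suppose $e^{(\alpha,0)}\in F_m$. Then it is a sum of evaluations of fillings of class $\alpha$ and degree at most $m$, with $h=0$. Consider one of these fillings.

Isotope its input balls into the $0$-handle and make its surface transverse to the cocores. After a further isotopy, the surface meets the $2$-handles in parallel copies of the cores. Apply Lemma~\ref{lem:enclose} to a slightly shrunken $0$-handle. The skein is now a union of core disks, and its only input is a cable $L$ of class $\alpha$.

Represent the label by a cycle $\zeta_0+\dots+\zeta_r$ of degree at most $m'=m+\chi(\Sigma)+\alpha^2$. Here $\zeta_k$ lies in the tensor product of $C^{2k}(L)$ with the distributions of order $k$. The terms of $d_y$ involving $y$ lower the order, so $d\zeta_r=0$.

Suppose $r>0$. The subcomplex of $(C(L),d)$ given by $j\ge2r-m'$ has no homology in $h=2r$, because the homology of its associated graded complex is part of Khovanov homology. Hence $\zeta_r=d\omega$ with $\omega$ of order $r$ and degree at most $m'-1$. Subtracting $d_y\omega$ lowers $r$ and keeps the degree at most $m'$.

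By induction the label has the form $v\otimes\phi_0$, with $v$ an ordinary Lee class. So $x_{\alpha,0}$ is a sum of ordinary Lee lasagna fillings with $q\le m$. This gives $s(X;\alpha)\le m$. The reverse inequality is \eqref{eq:compare}.
\end{proof}

We apply this to the following cases of \cite[Theorems~1.13 and~5.5, Section~6.2]{RW}. Extremality is established in Step~2 of the proof of Theorem~5.5 there.
\begin{enumerate}[(a)]
\item If $X$ is a negative semidefinite plumbing of spheres along a tree, then $0$ is extremal and $s(X;0)=0$.
\item If $X=X_n(K)$ with $K$ positive and $n\le0$, then $0$ and $\pm1$ are extremal. Moreover $s(X;0)=0$ and $s(X;\pm1)=s(K)-n$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
In cases (a) and (b), Proposition~\ref{prop:extremal} gives $\tilde s(X;0)=0$. So $X$ is nondegenerate by \eqref{eq:vacuum}.

Connected sums are covered by Proposition~\ref{prop:sum}. Attaching a $4$-handle does not change the filtration, since any filling can be isotoped off it. An embedding $X\hookrightarrow X'$ preserves the vacuum and the filtration, so if $X$ is degenerate then so is $X'$.
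\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The vertex algebra of $\CPb$}

\begin{proof}[Proof of Theorem~\ref{thm:CP2}]
The manifold $\CPb$ is $X_{-1}(U)$ with a $4$-handle attached, so it is nondegenerate. Write $V=V(\CPb)$. Let $W_\pm$ be spanned by $e^{(\pm1,0)}$ and $e^{(0,\pm1)}$. These two planes generate $V$.

The exceptional sphere, with either orientation, shows that $e^{(\pm1,0)}-e^{(0,\pm1)}\in F_{-1}$. Puncturing it and labelling the unknot by $x_+$ or $x_-$ shows that $W_\pm\subset F_1$.

Zero modes are derivations of a vertex algebra. We have $\langle\rho,(\pm1,0)\rangle=\pm1$ and $\langle\rho,(0,\pm1)\rangle=\mp1$. Also $\varepsilon(\pm\rho,b)=-1$ whenever $b$ has odd class. By \eqref{eq:OPE}, $\delta$ therefore exchanges $e^{(\pm1,0)}$ and $e^{(0,\pm1)}$. So each $W_\pm$ is spanned by a $(-1)$-eigenvector lying in $F_{-1}$ and a $(+1)$-eigenvector lying in $F_1$.

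It follows that $V=\bigoplus_{l\in\Z}V^l$ is graded by the eigenvalue of $\delta$. Each $V^l$ is spanned by iterated products of these four eigenvectors with total eigenvalue $l$. Theorem~\ref{thm:mult} gives
\begin{equation}\label{eq:easy}
V^l\subset F_l.
\end{equation}

For the converse, suppose that $v\in F_m$ has highest nonzero component $v^l\in V^l$ with $l>m$. The lattice $\Lambda(\CPb)$ is nondegenerate, so $V$ is simple. Hence $\one$ is a finite sum of vectors $w_{(k)}v^l$ \cite[Section~4.5]{LL}. Taking components, we may assume that every $w$ in this sum lies in $V^{-l}$.

The corresponding sum of the vectors $w_{(k)}v$ lies in $F_{m-l}\subset F_{-1}$, by \eqref{eq:easy} and Theorem~\ref{thm:mult}. It differs from $\one$ by terms of negative eigenvalue, which lie in $F_{-1}$ by \eqref{eq:easy}. So $\one\in F_{-1}$, contradicting nondegeneracy.
\end{proof}

The vector $e^{(\alpha,0)}$ is an extremal vector for $\rho(0)$ in an irreducible $\mathfrak{sl}_2$-module of dimension $|\alpha|+1$. In the standard basis, $\delta$ is the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So this vector has a nonzero component in $V^{|\alpha|}$, and $\tilde s(\CPb;\alpha)=|\alpha|$.

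By Proposition~\ref{prop:sum}, the seminorm of $k\CPb$ is the $\ell^1$-norm. In this case the first inequality of Theorem~\ref{thm:structure}(2) is Ren's adjunction inequality for knots \cite{Ren}.

\subsection{Knot traces}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
(1) Apply Theorem~\ref{thm:structure}(2) to the core disk, which has $g=0$ and $\alpha^2=n$. For $n\ge1$ and for $n\le-2$ we get $n\le s(K)-2$. For $n\in\{-1,0\}$ we get $s(K)\ge n$. As $s(K)$ is even, either $s(K)=0$ or $s(K)\ge2\ge n+2$.

(2) The unknot, the right-handed trefoil, the figure eight knot and the left-handed trefoil have $s=0,2,0,-2$ respectively. So the stated conditions are necessary by (1).

The first two knots are positive, so their traces are nondegenerate for $n\le0$ by Theorem~\ref{thm:nondeg}. The traces of the figure eight knot with $n\le0$, and of the left-handed trefoil with $n\le-4$, embed in some $k\CPb$ \cite[Section~6.1]{RW}. They are nondegenerate by the same theorem.

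(3) In both manifolds, the part of $V$ of class $\pm1$ and weight $0$ is spanned by $e^{(\pm1,0)}$ and $e^{(0,\pm1)}$.

The knot $-5_2$ is positive with $s=2$. By Proposition~\ref{prop:extremal} and (b), $\tilde s(X_{-1}(-5_2);\pm1)=3$. So this part of $\gr V$ is nonzero in degree $3$.

The knot $P(3,-3,-8)$ is slice, so the generator of $H_2$ of its trace is represented by a $(-1)$-sphere. As for $\CPb$, the same part of $V$ then lies in $F_1$, and its associated graded space vanishes in degree $3$. A diffeomorphism would preserve the orientation and send a generator of $H_2$ to a generator, so none exists.
\end{proof}

\subsection{A conjecture for positive knots}
Let $K$ be a positive knot of genus $g\ge1$, so that $s(K)=2g$. We have shown that $X_n(K)$ is nondegenerate for $n\le0$ and degenerate for $n\ge2g-1$. We expect the second bound to be sharp.

\begin{Conj}
The trace $X_n(K)$ is nondegenerate for every $n\le2g-2$.
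\end{Conj}

This holds for $g=1$ by the results above. For $g\ge2$ it would give nondegenerate manifolds with $b_2^+>0$. By \eqref{eq:compare} it would also imply, for positive knots, the nonvanishing part of the conjecture on Stein manifolds in \cite[Section~6.12]{RW}.

\end{document}
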